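\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim*}{Claim}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Imp}{\mathrm{Imp}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\rest}{{\upharpoonright}}

\title[Recognizable subsets of uncountable ordinals]{Recognizable subsets of uncountable ordinals: The threshold at $\omega_2$}
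\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of an ordinal $\gamma$ is \emph{recognizable} if some ordinal Turing machine with an ordinal parameter accepts it and rejects all other subsets of $\gamma$. Carl, Schlicht and Welch proved from large cardinals that the recognizable closure for subsets of countable ordinals is given by $M^\infty$, the model left behind when the least measure of $M_1$ is iterated out of the universe. We determine how far this characterization extends.
\begin{itemize}
\item It holds for all ordinals below $\omega_2$ if there is a measurable Woodin cardinal. Two Woodin cardinals do not suffice for this.
\item The bound $\omega_2$ is optimal. Under $\CH$, any given subset of $\omega_2$ becomes computable from a recognizable subset of $\omega_2$ in a c.c.c.\ extension.
\item If there is a proper class of Woodin cardinals, then it holds for all ordinals once a limit of measurable cardinals is collapsed to $\omega$.
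\end{itemize}
In particular, a proper class of Woodin cardinals does not decide whether all recognizable sets belong to $M_1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An Ordinal Turing Machine (OTM) executes a finite program for transfinitely many steps on a tape indexed by the ordinals. With ordinal parameters, these machines compute precisely the constructible sets of ordinals \cite{Ko}. A machine may nevertheless single out a set which it cannot write, by accepting this set and rejecting every other input. This was discovered for Infinite Time Turing Machines by Hamkins and Lewis \cite{HaLe}. Sets which can be singled out in this way are called \emph{recognizable}, and $0^\#$ is the standard example for OTMs. The sets computable from a recognizable set form the \emph{recognizable closure} $\CC$.

Carl, Schlicht and Welch \cite{CSW} related this notion to the canonical inner model $M_1$ with a Woodin cardinal. Let $M^\infty$ be the model which remains after the least measure of $M_1$ is iterated out of the universe. By their main theorem, if there is a measurable cardinal above a Woodin cardinal, then the recognizable closure for subsets of countable ordinals consists of the subsets of countable ordinals in $M^\infty$. For subsets of $\omega_1$ they obtained the upper bound $M^\infty$ in particular models, such as the $\PP_{\max}$-extension of $L(\mathbb{R})$. They asked whether this bound can fail at $\omega_1$ when $M_1^\#$ exists \cite[Section 4.3]{CSW}, and whether a proper class of Woodin cardinals puts all recognizable sets into $M_1$ \cite[Section 5]{CSW}. Schlicht and Welch later announced a computation of the universe generated by the recognizable sets inside the least inner model with infinitely many measurable cardinals \cite{SW}. The announcement also records the conjecture that sufficiently large cardinals make this universe generically absolute.

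We answer both questions and refute the conjecture. Our results are as follows.
\begin{enumerate}[label=(\arabic*),leftmargin=2pc]
\item If there is a measurable Woodin cardinal, then the characterization by $M^\infty$ holds for subsets of all ordinals below $\omega_2$ (Theorem \ref{below omega2}).
\item The hypothesis of \cite{CSW} is not enough for (1). In $M_2$, there is a recognizable subset of $\omega_1$ which computes every real (Theorem \ref{in M2}).
\item Assume $\CH$. For every $B\subseteq\omega_2$, some c.c.c.\ forcing of size $\aleph_2$ adds a recognizable subset of $\omega_2$ which computes $B$ and every real (Theorem \ref{coding}). Hence no large cardinal axiom that is preserved by small forcing extends (1) to $\omega_2$.
\item If there is a proper class of Woodin cardinals and $\lambda$ is a limit of measurable cardinals, then $\Col(\omega,\lambda)$ forces that $\CC$ is exactly the class of sets of ordinals in $M^\infty$ (Theorem \ref{all ordinals}).
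\end{enumerate}

The closest predecessors of (3) are the coding results in \cite[Section 3.4]{CSW}, \cite{HaLeah} and \cite{GH}. These concern generic extensions of $L$, whereas (3) applies to any model of $\CH$. As a consequence, every set can be forced into the implicitly constructible universe $\Imp$, which answers a question of Hamkins and Leahy \cite{HaLeah}. The method is to code a real $t$ by the mere existence of an $\omega_2$-chain in a reduced product of directed graphs attached to $t$. The graphs are those of Henson \cite{He}. The proof that no unintended chains appear builds on Kunen's isomorphism of names argument for the Cohen model \cite{Ku1}.

For (1) and (4), we show that all recognizable sets lie in $L(V_\lambda)$ whenever $\lambda$ is a limit of measurable cardinals. The idea of applying Kunen's lemma on fixed points of ultrapowers to recognizable sets comes from \cite[Section 4.3]{CSW}. This step may overlap with \cite{SW}, of which we have not seen a written account. We also use the map $\beta\mapsto\beta^*$ from the analysis of $\mathrm{HOD}$ by direct limits \cite{StWo}, and the construction of generic filters along a club from Woodin's proof of $\Sigma^2_1$-absoluteness \cite{La}. Related results on $\Sigma_1$-definability from ordinals appear in \cite{LSS,BL}.

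Section 2 fixes the terminology and gives two criteria for a recognizable set to lie in an inner model. Section 3 contains the bound $L(V_\lambda)$ and the forcing construction, neither of which needs fine structure. The results about $M_1$ are proved in Section 4.

\section{Definitions and basic facts}

We work in $\ZFC$. An \emph{inner model} is a transitive proper class model of $\ZFC$. A set of ordinals is OTM-computable from an oracle $y$ and an ordinal parameter if and only if it lies in $L[y]$ \cite[Theorem 2.1]{CSW}.

\begin{definition}
\begin{enumerate}[label=(\roman*),leftmargin=2pc]
\item A set $x\subseteq\gamma$ is \emph{recognizable} if some OTM-program with an ordinal parameter halts on every input $y\subseteq\gamma$ and accepts only $x$.
\item For infinite $\alpha$, let $\CC_\alpha$ be the set of all $x\subseteq\alpha$ such that $x\in L[y]$ for some recognizable $y\subseteq\alpha$.
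\item Let $\CC_{<\kappa}=\bigcup_{\omega\leq\alpha<\kappa}\CC_\alpha$, and let $\CC$ be the union of all $\CC_\alpha$.
\end{enumerate}
\end{definition}

By \cite[Section 2]{CSW}, the same classes result from closing under relative recognizability. Moreover, $x\subseteq\gamma$ is recognizable if and only if there are a $\Sigma_1$-formula $\varphi$ and an ordinal $\beta$ such that $x$ is the only $y\subseteq\gamma$ with $L[y]\vDash\varphi(y,\beta)$ \cite[Lemma 2.3]{CSW}.

It is convenient to use infinitary logic, as in \cite[Section 3.3]{CSW}. A \emph{$\gamma$-formula} is built from the atoms ``$\xi\in\dot x$'' for $\xi<\gamma$ by negations and set-sized disjunctions. We require that all these atoms occur, so that the formula determines $\gamma$. A \emph{description} of $x\subseteq\gamma$ is a $\gamma$-formula $\Phi\in L$ which is satisfied by $x$ and by no other subset of $\gamma$. Its \emph{index} is its position in the canonical well-order of $L$.

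\begin{lemma}\label{descriptions}
A set $x\subseteq\gamma$ is recognizable if and only if it has a description.
\end{lemma}
\begin{proof}
Take $\varphi,\beta$ as above and an uncountable cardinal $\eta>\beta,\gamma$. Then $L_\eta[y]\prec_{\Sigma_1}L[y]$ for all $y\subseteq\gamma$. The elements of $L_\eta[y]$ are denoted by the terms of a ramified language which lies in $L$ and does not depend on $y$. The usual recursion, which replaces existential quantifiers by disjunctions over terms, translates ``$L_\eta[\dot x]\vDash\varphi(\dot x,\beta)$'' into a $\gamma$-formula in $L$. The converse holds since satisfaction of $\gamma$-formulas is $\Delta_1$.
\end{proof}

Satisfaction of $\gamma$-formulas is absolute. So if $x$ is recognizable, then it is ordinal definable, and it is recognizable in every inner model $N$ with $x\in N$. Moreover, if an elementary embedding $j\colon N\to N'$ into an inner model fixes the index of a description of $x$, then $j(x)=x$.

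The first criterion isolates an argument from \cite[Section 4.1]{CSW}.

\begin{lemma}\label{many generics}
Suppose that $N$ is an inner model, $\QQ\in N$ is a forcing, and every condition in $\QQ$ belongs to some $N$-generic filter in $V$. If $G\in V$ is $\QQ$-generic over $N$ and $x\in N[G]$ is recognizable, then $x\in N$.
\end{lemma}
\begin{proof}
Let $\Phi$ describe $x=\tau^G\subseteq\gamma$. Some $q\in G$ forces that $\tau$ is a subset of $\gamma$ satisfying $\Phi$. Every $N$-generic filter in $V$ which contains $q$ therefore evaluates $\tau$ as $x$. Since every extension of $q$ lies in such a filter, $x=\{\xi<\gamma\mid q\Vdash\xi\in\tau\}\in N$.
\end{proof}

For the second criterion, we record the reasons why a formula is true.

\begin{definition}
Suppose that $S$ is the set of subformulas of a $\gamma$-formula $\Phi$, where $0\notin S$. An \emph{evaluation} of $\Phi$ is a partial function $e$ from $S$ to $S\cup\{0\}$ such that each of the following holds whenever the values mentioned in it are defined.
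\begin{enumerate}[label=(\roman*),leftmargin=2pc]
\item $e(\Phi)\neq0$.
\item $e(\neg\psi)=0$ if and only if $e(\psi)\neq0$.
\item $e(\bigvee\Psi)\in\Psi\cup\{0\}$.
\item If $e(\bigvee\Psi)=0$ and $\psi\in\Psi$, then $e(\psi)=0$.
\item If $e(\bigvee\Psi)=\psi\in\Psi$, then $e(\psi)\neq0$.
\end{enumerate}
\end{definition}

The union of an increasing sequence of evaluations is an evaluation. If $e$ is a total evaluation, then $\{\xi\mid e(\xi\in\dot x)\neq0\}$ satisfies $\Phi$, by induction on subformulas. Conversely, if $x$ satisfies $\Phi\in L$, then $L[x]$ contains a total evaluation of $\Phi$.

\begin{lemma}\label{countable cover}
Suppose that $e$ is a total evaluation of a description of $x$, with domain $S$. Suppose that $N$ is an inner model and $\DD\in N$ is a family of subsets of $S$ such that
\begin{enumerate}[label=(\alph*),leftmargin=2pc]
\item $e\rest D\in N$ for all $D\in\DD$, and
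\item in $V$, the set $S$ is a union of countably many elements of $\DD$.
\end{enumerate}
Then $x\in N$.
\end{lemma}
\begin{proof}
Let $E_0$ be the set of evaluations in $N$. Let $E_{\xi+1}$ consist of those $f\in E_\xi$ which have, for each $D\in\DD$, an extension in $E_\xi$ whose domain includes $D$. Take intersections at limits. This recursion takes place in $N$ and stabilizes at some $E\in N$. By (a) and induction, $E$ contains the restrictions of $e$ to all finite unions of elements of $\DD$.

By (b), any $f\in E$ can be extended in $\omega$ steps to a total evaluation in $V$. The set determined by this evaluation must be $x$. Hence $\xi\in x$ if and only if some $f\in E$ assigns a nonzero value to ``$\xi\in\dot x$''.
\end{proof}

\section{Recognizable sets}

We first show that measurable cardinals confine the recognizable sets to a model generated by a single set. We then show that any given set can be forced into the recognizable closure.

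\subsection{Measurable cardinals}

We use two classical results.

\begin{fact}\label{kunen}
\begin{enumerate}[label=(\arabic*),leftmargin=2pc]
\item Every linear iteration of $V$ by normal measures of the successive models, with direct limits at limit stages, is well-founded \cite[Chapter 19]{Je}.
\item For every ordinal $\alpha$, only finitely many cardinals carry a normal measure whose ultrapower embedding moves $\alpha$ \cite{Ku2}.
\end{enumerate}
\end{fact}

In a linear system $\langle j_{\xi\eta}\mid\xi\leq\eta<\theta\rangle$ of limit length with well-founded direct limit, each ordinal $\beta$ is \emph{eventually fixed}: we have $j_{\xi\eta}(\beta)=\beta$ for all sufficiently large $\xi\leq\eta<\theta$. The reason is that $j_{\xi\theta}(\beta)$ is non-increasing in $\xi$ and so eventually constant.

\begin{lemma}\label{limits}
Suppose that $U$ is a normal measure in an inner model $N_0$, and that $N_\xi$ is the $\xi$-th iterate of $N_0$ by $U$. If $\theta$ is a limit ordinal and a recognizable set $x$ lies in $N_\xi$ for all $\xi<\theta$, then $x\in N_\theta$.
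\end{lemma}
\begin{proof}
Let $j_{\xi\eta}$ be the iteration maps. After passing to a tail of the iteration, we can assume that $\xi+\theta=\theta$ for all $\xi<\theta$. Then $j_{\xi\theta}$ is defined in $N_\xi$ as the $\theta$-step iteration map of $j_{0\xi}(U)$. After passing to a further tail, all $j_{\xi\eta}$ with $\eta<\theta$ fix both $\theta$ and the index of a description of $x$. Thus they fix $x$. It follows that $x^*=j_{\xi\theta}(x)$ and $\theta^*=j_{\xi\theta}(\theta)$ do not depend on $\xi<\theta$.

Let $k$ be the $\theta^*$-step iteration map of $N_\theta$ by $j_{0\theta}(U)$, which is definable in $N_\theta$. Given an ordinal $\beta$, choose $\xi<\theta$ and $\bar\beta$ with $j_{\xi\theta}(\bar\beta)=\beta$. In $N_\xi$, the $\theta$-step iteration map of $j_{0\xi}(U)$ sends $\bar\beta$ to $\beta$. Applying $j_{\xi\theta}$ to this statement gives $k(\beta)=j_{\xi\theta}(\beta)$. Hence $\beta\in x$ if and only if $k(\beta)\in x^*$, and so $x\in N_\theta$.
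\end{proof}

\begin{thm}\label{set generated}
Suppose that $N$ is an inner model in which $\lambda$ is a limit of measurable cardinals. Then every recognizable set in $N$ is an element of $L(V_\lambda^N)$.
\end{thm}
\begin{proof}
We can work in $N$, so assume that $N=V$. Let $x\subseteq\gamma$ have a description with index $\alpha$. Fix normal measures $U_n$ on cardinals $\kappa_0<\kappa_1<\dots$ below $\lambda$. We define iterates $N^n$ of $V$ with $x\in N^n$ and iteration maps $i_{mn}\colon N^m\to N^n$, beginning with $N^0=V$.

Given $N^n$, iterate it by $i_{0n}(U_n)$. If all these iterates contain $x$, the construction stops. Otherwise, by Lemma \ref{limits}, the first iterate without $x$ has a successor index $\theta_n+1$. Let $N^{n+1}$ be the $\theta_n$-th iterate. The ultrapower of $N^{n+1}$ by $i_{0,n+1}(U_n)$ does not contain $x$, so its embedding moves $\alpha$.

\begin{claim*}
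The construction stops.
\end{claim*}
\begin{proof}
Otherwise the models $N^n$ have a well-founded direct limit. So there is some $m$ with $i_{mn}(\alpha)=\alpha$ for all $n\geq m$. By the elementarity of $i_{m,n+1}$, the ultrapower embedding of $N^m$ by $i_{0m}(U_n)$ moves $\alpha$ for every $n\geq m$. This contradicts Fact \ref{kunen}(2) in $N^m$.
\end{proof}

Suppose that it stops at $n$. Iterate $N^n$ by $i_{0n}(U_n)$ for $\theta_n$ steps, where $\theta_n$ is so large that the composed embedding $i$ of $V$ satisfies $i(\kappa_n)>\gamma$. Then $x\in i(V_{\kappa_{n+1}})$. Since $V_{\kappa_{n+1}}$ is closed under $\kappa_n$-sequences, $i(V_{\kappa_{n+1}})$ results from iterating the set $V_{\kappa_{n+1}}$ itself by the images of $U_0,\dots,U_n$ for $\theta_0,\dots,\theta_n$ steps. This iteration can be carried out in $L(V_\lambda)$.
\end{proof}

\subsection{Tournaments and chains}

By a \emph{graph} we mean a set with an asymmetric binary relation $\to$. It is a \emph{tournament} if any two distinct vertices are joined by an edge. Linear orders are regarded as tournaments. A graph \emph{omits} a tournament $T$ if $T$ does not embed into it. Note that every edge-preserving map from a tournament to a graph is an embedding.

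We use a version of Henson's antichain \cite{He}. For $n\geq7$, let $T_n$ be the tournament on $\{0,\dots,n-1\}$ in which $i\to j$ for $i<j$, except that $j\to i$ if $j=i+1$ or $(i,j)=(0,n-1)$. Two distinct vertices are \emph{twins} if every other vertex is related to both of them in the same way.

\begin{lemma}\label{antichain}
Every vertex of $T_n$ lies on a $3$-cycle, and $T_n$ has no twins. If $T_l$ embeds into $T_n$, then $l=n$.
\end{lemma}
\begin{proof}
The $3$-cycles are the sets $\{i,i+1,i+2\}$ and the sets $\{0,j,n-1\}$ with $2\leq j\leq n-3$. The pairs $(0,n-2)$, $(0,n-1)$ and $(1,n-1)$ are distinguished by the vertex $3$. Any other pair $i<j$ is distinguished by $j+1$ if $j<n-1$, and by $i-1$ otherwise.

The edge $n-1\to0$ lies on $n-4\geq3$ cycles of length $3$, and every other edge lies on at most two. So an embedding of $T_l$ into $T_n$ sends $l-1$ to $n-1$ and $0$ to $0$. It maps the path $l-1\to l-2\to\dots\to0$ to a path from $n-1$ to $0$ which avoids the edge $n-1\to0$. Each step of such a path descends by at most $1$, so $l\geq n$. Clearly $l\leq n$.
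\end{proof}

A \emph{blow-up} of $T_n$ is a disjoint union of finite, possibly empty, linear orders $R$ and $Q_v$ for $v\in T_n$, with all edges from $R$ to each $Q_v$, and with all edges from $Q_v$ to $Q_w$ whenever $v\to w$.

\begin{lemma}\label{blow-up}
A blow-up of $T_n$ omits $T_l$ for all $l\neq n$. If the edges from $Q_v$ to $Q_w$ are deleted for one edge $v\to w$ of $T_n$, then the resulting graph omits every $T_l$.
\end{lemma}
\begin{proof}
No $3$-cycle meets $R$, so a copy of $T_l$ avoids $R$. It meets each $Q_v$ at most once, since two of its vertices which are consecutive in $Q_v$ would be twins. It therefore projects to a copy of $T_l$ in $T_n$. Hence $l=n$, the copy meets every $Q_v$, and it uses an edge from $Q_v$ to $Q_w$ whenever $v\to w$.
\end{proof}

Fix a recursive injection $\sigma\mapsto T^\sigma$ from $\omega^{<\omega}$ to $\{T_n\mid n\geq7\}$. Call a finite graph \emph{$\sigma$-free} if it omits $T^{\sigma\rest k}$ for all $k\leq|\sigma|$. The $\sigma$-free graphs are closed under free amalgamation, so they have a Fra\"iss\'e limit $\Gamma_\sigma=(\omega,\to_\sigma)$ \cite{He}. Every finite subgraph of $\Gamma_\sigma$ is $\sigma$-free. Moreover, $\Gamma_\sigma$ has the \emph{extension property}: if $\Delta$ is $\sigma$-free, then every embedding of an induced subgraph of $\Delta$ into $\Gamma_\sigma$ extends to an embedding of $\Delta$. This applies in particular to finite linear orders $\Delta$. We fix the $L$-least sequence $\langle\Gamma_\sigma\mid\sigma\in\omega^{<\omega}\rangle$ of such graphs.

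\begin{definition}
Suppose that $t\in\omega^\omega$. A \emph{$t$-chain} is a sequence $\langle a_\zeta\mid\zeta<\omega_2\rangle$ in $\omega^\omega$ such that for all $\zeta<\zeta'$, we have $a_\zeta(n)\to_{t\rest n}a_{\zeta'}(n)$ for all but finitely many $n$.
\end{definition}

The set that we will make recognizable is a structure which supplies a chain for each of its own atomic facts. Identify $\omega^5$ with $\omega$ recursively. Iterated G\"odel pairing gives a bijection $(\xi,\eta,\zeta)\mapsto[\xi,\eta,\zeta]$ from $\omega_2\times\omega_2\times\omega_2$ to $\omega_2$ which is increasing in $\zeta$. In the rest of this section, $s$ ranges over pairs $(\xi,\eta)\in\omega_2\times\omega_2$. The \emph{columns} $C_s=\{[\xi,\eta,\zeta]\mid\zeta<\omega_2\}$ partition $\omega_2$.

\begin{definition}\label{system}
Suppose that $B\subseteq\omega_2$, $F\colon\omega_2\times\omega_2\to\omega_2$ and $g=\langle g_\alpha\mid\alpha<\omega_2\rangle$ is a sequence in $\omega^\omega$. The \emph{label} $t_s\in\omega^\omega$ of $s=(\xi,\eta)$ is given by
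\[t_s(n)=\bigl(\chi_<(\xi,\eta),\ \chi_B(\xi),\ g_\xi(n),\ g_\eta(n),\ g_{F(\xi,\eta)}(n)\bigr),\]
where $\chi_<$ and $\chi_B$ are characteristic functions. The \emph{base} of $s$ is $\{\xi,\eta,F(\xi,\eta)\}$. We call $(B,F,g)$ a \emph{system} if $\langle g_\alpha\mid\alpha\in C_s\rangle$, in increasing order of indices, is a $t_s$-chain for every $s$.
\end{definition}

We will use a standard J\'onsson algebra for $F$. Choose bijections $e_\xi\colon|\xi|\to\xi$ for $\xi<\omega_2$. Let $F(\xi,\eta)=e_\xi(\eta)$ for $\eta<|\xi|$, let $F(\eta,\xi)=e_\xi^{-1}(\eta)$ for $\eta<\xi$, and let $F(n,n)=n+1$ for $n<\omega$. All other values are $0$.

\begin{lemma}\label{jonsson}
In any cardinal-preserving extension, $\omega_2$ has no proper subset of size $\aleph_2$ which is closed under $F$.
\end{lemma}
\begin{proof}
Suppose that $Y$ has size $\aleph_2$ and is closed under $F$. Then $0\in Y$, so $\omega\subseteq Y$, and so $Y\cap\omega_1$ is transitive. Choose $\xi\in Y$ such that $Y\cap\xi$ is uncountable. Applying $e_\xi^{-1}$ shows that $Y\cap\omega_1$ is uncountable. Thus $\omega_1\subseteq Y$, and it follows that $Y$ is transitive.
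\end{proof}

\subsection{Forcing a set into the recognizable closure}

Fix $B\subseteq\omega_2$ and the function $F$ above. We add a sequence $g$ such that $(B,F,g)$ is the only system in the extension.

\begin{definition}
A condition in $\PP$ consists of a finite set $d_p\subseteq\omega_2$, a \emph{height} $n_p<\omega$ and a function $p\colon d_p\times n_p\to\omega$. We read $p(\alpha,n)$ as $g_\alpha(n)$. A pair $s$ is \emph{active} in $p$ if its base is contained in $d_p$. In this case $p$ determines the first $n_p$ values of $t_s$, and we denote this sequence by $t_s^p$. Let $q\leq p$ if $d_q\supseteq d_p$, $n_q\geq n_p$, $q\supseteq p$ and
\[q(\alpha,n)\to_{t_s^q\rest n}q(\beta,n)\]
whenever $s$ is active in $p$, $\alpha<\beta$ are in $C_s\cap d_p$ and $n_p\leq n<n_q$. We call these requirements the \emph{promises} of $p$.
\end{definition}

The graph used at level $n$ depends only on the levels below $n$, so extensions can be built one level at a time.

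\begin{lemma}\label{generic system}
$\PP$ is c.c.c. It forces that $(B,F,g)$ is a system and that the reals $g_\alpha$ are pairwise distinct.
\end{lemma}
\begin{proof}
If two conditions have the same height and agree on their common domain, then their union extends both. So the c.c.c.\ follows from the $\Delta$-system lemma.

Any ordinal can be added to $d_p$ with arbitrary values. To add the level $n_p$, embed the linear order $C_s\cap d_p$ into $\Gamma_{t_s^p}$ for each active $s$. The columns are disjoint and each $\Gamma_\sigma$ contains arbitrarily large finite linear orders, so we can make the new level injective on $d_p$. The remaining assertions follow by density.
\end{proof}

Call $u\subseteq\omega_2$ \emph{closed} if it contains the base of $s$ whenever it meets $C_s$. Unions and intersections of closed sets are closed, and every countable set is contained in a countable closed set. Let $\PP_u=\{p\in\PP\mid d_p\subseteq u\}$, and let $p\rest u$ be the restriction of $p$ to $(d_p\cap u)\times n_p$, with the same height as $p$. The map $p\mapsto p\rest u$ preserves the order, and $p\leq p\rest u$.

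\begin{lemma}\label{projection}
Suppose that $u$ is closed, $p\in\PP$, $q\in\PP_u$ and $q\leq p\rest u$. Then there is some $p'\leq p$ with $d_{p'}=d_p\cup d_q$ and $p'\rest u=q$.
\end{lemma}
\begin{proof}
We define the values on $d_p\setminus u$ by recursion on $n\in[n_p,n_q)$. Suppose that $s$ is active in $p$, and let $\tau=t_s^{p'}\rest n$, which is already determined. If $C_s$ meets $u$, then $s$ is active in $p\rest u$. So in any case $q(\cdot,n)$ embeds the linear order $C_s\cap d_p\cap u$ into $\Gamma_\tau$. Extend this embedding to $C_s\cap d_p$. The remaining values are arbitrary.
\end{proof}

Thus $\PP_u$ is a complete subforcing of $\PP$ for closed $u$. If $p$ forces an arithmetical statement about $\PP_u$-names for reals, then so does $p\rest u$. The next lemma is the main step.

\begin{lemma}\label{no other chains}
Assume $\CH$. Then $\PP$ forces that there is a $t$-chain only if $t=t_s$ for some $s$.
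\end{lemma}
\begin{proof}
Suppose that $p^0$ forces that $\langle\dot a_\zeta\mid\zeta<\omega_2\rangle$ is a $\dot t$-chain and that $\dot t\neq\dot t_s$ for all $s$. We will find $\sigma\subseteq\tau$ and an embedding of $T^\sigma$ into $\Gamma_\tau$, which is impossible.

We can assume that each of the names $\dot t$ and $\dot a_\zeta$ is given by countably many countable antichains. Choose countable closed sets $u_\zeta$ such that $p^0\in\PP_{u_\zeta}$ and $\dot t,\dot a_\zeta$ are $\PP_{u_\zeta}$-names. Equip $u_\zeta$ with its order, the predicate $B$, and the three functions which send $[\xi,\eta,\rho]$ to $\xi$, $\eta$ and $F(\xi,\eta)$. This structure determines $\PP_{u_\zeta}$. By $\CH$, there are only $\aleph_1$ isomorphism types of such structures with a distinguished name. By Fodor's lemma at cofinality $\omega_1$ and $\CH$, the set $u_\zeta\cap\zeta$ is the same for stationarily many $\zeta$.

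We can therefore fix $\zeta<\zeta'$ with the following properties, where $u=u_\zeta$, $u'=u_{\zeta'}$ and $r=u\cap u'$. The set $r$ is an initial segment of both $u$ and $u'$, all of $u$ lies below $u'\setminus r$, and there is an isomorphism $\pi\colon u\to u'$ with $\pi(\dot a_\zeta)=\dot a_{\zeta'}$. Then $\pi$ is the identity on $r$, we have $p^0\in\PP_r$, and $\dot t$ is a $\PP_r$-name. If $p,p'\in\PP_u$ and $p\rest r=p'\rest r$, let
\[p*p'=p\cup\pi(p').\]
Every condition in $\PP_{u\cup u'}$ has this form.

Call $s$ a \emph{root pair} if its base is contained in $r$. For a root pair, $\pi[C_s\cap u]=C_s\cap u'$. If $s$ is not a root pair, then $C_s$ meets at most one of the closed sets $u,u'$. In that case, any promise of $p*p'$ concerning $s$ is a promise of $p$ or of $\pi(p')$.

Say that a condition \emph{secures} $m$ if it forces $\dot a_\zeta(n)\to_{\dot t\rest n}\dot a_{\zeta'}(n)$ for all $n\geq m$. The conditions which secure some $m$ are dense below $p^0$ in $\PP_{u\cup u'}$. Fix such a condition $p^1\leq p^0$, and let $J$ be the finite set of root pairs active in $p^1$. Since $p^0$ forces that $\dot t$ is not a label, there are $q\leq p^1\rest r$ in $\PP_r$, $k\leq n_q$ and $\sigma\in\omega^k$ such that
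\[q\Vdash\dot t\rest k=\sigma\qquad\text{and}\qquad t_s^q\rest k\neq\sigma\ \text{ for all }s\in J.\]

Let $T=T^\sigma$ and fix an edge $v_0\to v_1$ of $T$. We call the other edges \emph{ordinary}. An \emph{array} is a family $\vec p=\langle p_v\mid v\in T\rangle$ in $\PP_u$ such that all $p_v$ have the same restriction to $r$, this restriction extends $q$, and $p_{v_0}*p_{v_1}\leq p^1$. There is an array: Lemma \ref{projection} provides $p_{v_0}*p_{v_1}\leq p^1$ with restriction $q$, and we put $p_v=q$ for all other $v$.

An array $\vec p\,'$ \emph{extends} $\vec p$ if $p'_v*p'_w\leq p_v*p_w$ for all ordinary edges $v\to w$. This implies $p'_v\leq p_v$ for all $v$, since every vertex lies on an ordinary edge. Note that along $v_0\to v_1$ we keep only the promises of $p^1$.

\begin{claim*}
Suppose that $\vec p$ is an array, $v\to w$ is ordinary and $p^*\leq p_v*p_w$ is in $\PP_{u\cup u'}$. Then some array $\vec p\,'$ extends $\vec p$ and satisfies $p'_v*p'_w=p^*$.
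\end{claim*}
\begin{proof}
The equation determines $p'_v$ and $p'_w$. Let $\bar p=p^*\rest r$. For $z\neq v,w$, the condition $p'_z$ will have domain $(d_{p_z}\cup d_{\bar p})\times n_{\bar p}$ and will contain $p_z\cup\bar p$. It remains to define its values on $d_{p_z}\setminus r$ at the new levels $n$. We do this by recursion on $n$, treating each column $C_s$ separately. If $s$ is not active in $p_z$, we use the value $0$.

Suppose that $s$ is active in $p_z$ and is not a root pair. Then $C_s\cap r=\emptyset$. We use any embedding of the linear order $C_s\cap d_{p_z}$ into $\Gamma_\tau$, where $\tau=t_s^{p'_z}\rest n$.

Suppose now that $s$ is a root pair which is active in one, and hence all, of the $p_z$. Let $\tau=t_s^{\bar p}\rest n$. Form the blow-up of $T$ with
\[R=C_s\cap d_{p_v}\cap r\qquad\text{and}\qquad Q_z=\{z\}\times\bigl((C_s\cap d_{p_z})\setminus r\bigr)\quad\text{for }z\in T,\]
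each ordered as a set of ordinals. If $s\notin J$, delete the edges from $Q_{v_0}$ to $Q_{v_1}$. Call the result $\Delta_s$. By Lemma \ref{blow-up}, $\Delta_s$ is $\tau$-free. Indeed, if $s\notin J$ it omits every $T_l$, and if $s\in J$ then $\sigma$ is not an initial segment of $\tau$. Since $p^*\leq p_v*p_w$, the values of $p'_v$ and $p'_w$ at level $n$ embed the subtournament $R\cup Q_v\cup Q_w$ of $\Delta_s$ into $\Gamma_\tau$. Extend this to an embedding of $\Delta_s$, and let $p'_z(\alpha,n)$ be the image of $(z,\alpha)$.

This completes the definition. The promises of each $p_z$ for pairs other than root pairs are kept, by construction if $z\neq v,w$ and by the choice of $p^*$ otherwise. For an ordinary edge $y\to z$, the promises of $p_y*p_z$ for a root pair $s$ correspond to the edges of $R\cup Q_y\cup Q_z$ in $\Delta_s$, so they are kept as well. Hence $p'_y*p'_z\leq p_y*p_z$. Finally, $p'_{v_0}*p'_{v_1}$ keeps the promises of $p^1$ at the old levels because $\vec p$ is an array. It keeps them at the new levels because no edges were deleted for $s\in J$.
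\end{proof}

Apply the claim once for each ordinary edge. We obtain an array such that $p_v*p_w$ secures some number for every edge $v\to w$ of $T$, including $v_0\to v_1$. Fix $n\geq k$ above these finitely many numbers.

Now apply the claim again for each ordinary edge, choosing $p^*$ so that its restrictions to $r$, $u$ and $u'$ decide $\dot t\rest n$, $\dot a_\zeta(n)$ and $\dot a_{\zeta'}(n)$, respectively. In the final array, the common restriction to $r$ forces $\dot t\rest n=\tau$ for some $\tau\supseteq\sigma$. Since $\pi(\dot a_\zeta)=\dot a_{\zeta'}$, there are numbers $b_v$ for $v\in T$ with
\[p_v\Vdash\dot a_\zeta(n)=b_v\qquad\text{and}\qquad\pi(p_v)\Vdash\dot a_{\zeta'}(n)=b_v.\]
For every edge $v\to w$, the condition $p_v*p_w$ secures $n$, and so $b_v\to_\tau b_w$. Thus $v\mapsto b_v$ embeds $T^\sigma$ into $\Gamma_\tau$.
\end{proof}

\begin{thm}\label{coding}
Assume $\CH$ and suppose that $B\subseteq\omega_2$. There is a c.c.c.\ forcing of size $\aleph_2$ which adds a set $A\subseteq\omega_2$ with the following properties in the extension.
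\begin{enumerate}[label=(\arabic*),leftmargin=2pc]
\item For some sentence $\varphi$, the set $A$ is the unique subset of $\omega_2$ with $(L_{\omega_2},\in,A)\vDash\varphi$. In particular, $A$ is recognizable.
\item $L[A]$ contains $B$ and every real.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\aleph_2^{\aleph_0}=\aleph_2$, we can assume that $L[B]$ contains all countable subsets of $\omega_2$. Let $G$ be $\PP$-generic over $V$ and work in $V[G]$.

\begin{claim*}
$(B,F,g)$ is the only system.
\end{claim*}
\begin{proof}
Suppose that $(B',F',g')$ is a system. By Lemma \ref{no other chains}, each of its labels is a label of $(B,F,g)$. Since the $g_\alpha$ are distinct, there is a unique $h\colon\omega_2\to\omega_2$ with $g'_\xi=g_{h(\xi)}$ for all $\xi$, and the label of $(\xi,\eta)$ in $(B',F',g')$ is $t_{(h(\xi),h(\eta))}$. Comparing coordinates, we see that $h$ is strictly increasing, $B'=h^{-1}[B]$ and
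\[h(F'(\xi,\eta))=F(h(\xi),h(\eta)).\]
So the range of $h$ has size $\aleph_2$ and is closed under $F$. By Lemma \ref{jonsson}, $h$ is surjective and hence the identity.
\end{proof}

Let $A$ be the code for $(B,F,g)$ given by G\"odel pairing. Being the code for a system is a first-order property over $(L_{\omega_2},\in)$, so (1) holds.

The model $L[A]$ contains $\PP$ and all nice $\PP$-names for reals from $V$. It also contains the set of all $p$ such that $g\rest(d\times n)\leq p$ for all finite $d\supseteq d_p$ and all $n\geq n_p$. This set includes $G$ and its elements are pairwise compatible, so it equals $G$. This proves (2).
\end{proof}

Recall that $\Imp$ is built like $L$, except that $\Imp_{\beta+1}$ consists of all $A\subseteq\Imp_\beta$ which are the unique solution of a first-order property of $(\Imp_\beta,\in,A)$ with parameters. It is a transitive model of $\mathsf{ZF}$ containing all ordinals \cite{HaLeah}.

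\begin{corollary}\label{any set}
For every set $X$, there is a set-generic extension in which $X\in\Imp$ and $X\in L[A]$ for a recognizable set $A\subseteq\omega_2$.
\end{corollary}
\begin{proof}
For large $\gamma$, the forcing $\Col(\omega_1,\gamma)$ forces that $\CH$ holds and that $X\in L[B]$ for some $B\subseteq\omega_1$. Now apply Theorem \ref{coding}. If $L_{\omega_2}\in\Imp_\beta$, then $A\in\Imp_{\beta+1}$, so $L[A]\subseteq\Imp$.
\end{proof}

\begin{remark}
In Theorem \ref{coding}, the canonical well-order of $L[A]$ induces a well-order of the reals which is $\Sigma_1$-definable from $\omega_2$. By contrast, a measurable cardinal above a Woodin cardinal rules out such a well-order with the parameter $\omega_1$ \cite{LSS}.
\end{remark}

\section{Recognizable sets and \texorpdfstring{$M_1$}{M1}}

We refer to \cite{St3} for $M_1$ and $M_1^\#$. Let $M^\theta$ be the $\theta$-th iterate of $M_1$ by the normal measure on its least measurable cardinal $\mu_0$, and let $\mu_\theta$ be the image of $\mu_0$. Then $M^\infty=\bigcup_\theta V_{\mu_\theta}^{M^\theta}$ is an inner model contained in $M_1$. If $M_1^\#$ exists and $\delta$ is the Woodin cardinal of $M_1$, then $V_\delta^{M_1}$ is countable. We use the following results of Steel and Woodin (see \cite{St1} and \cite[Section 7]{St3}).

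\begin{fact}\label{M1 facts}
\begin{enumerate}[label=(\arabic*),leftmargin=2pc]
\item If there is a measurable cardinal above a Woodin cardinal $\delta$, then $M_1^\#$ exists and is $(\omega_1+1)$-iterable. Forcing of size less than $\delta$ does not change $M_1^\#$.
\item Suppose that $M_1^\#$ is $(\omega_1+1)$-iterable, $\nu$ is below its Woodin cardinal and $z$ is a real. Then there are an iterate $N$ of $M_1$ with $V_\nu^N=V_\nu^{M_1}$ and a forcing $\QQ\in N$ such that $P(\QQ)^N$ is countable and $z$ lies in a $\QQ$-generic extension of $N$.
\end{enumerate}
\end{fact}

Our starting point is the following theorem.

\begin{thm}[{Carl, Schlicht and Welch \cite[Section 4.1]{CSW}}]\label{CSW theorem}
If $M_1^\#$ exists and is $(\omega_1+1)$-iterable, then $\CC_{<\omega_1}$ is the set of bounded subsets of $\omega_1$ in $M^\infty$.
\end{thm}

One inclusion passes to uncountable ordinals without difficulty (compare \cite[Section 4.4]{CSW}).

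\begin{lemma}\label{lower bound}
Suppose that $\alpha$ is infinite and that there is a Woodin cardinal above $\alpha$ with a measurable cardinal above it. Then every subset of $\alpha$ in $M^\infty$ belongs to $\CC_{<\alpha^+}$.
\end{lemma}
\begin{proof}
Let $x$ be such a set and let $G$ be $\Col(\omega,\alpha)$-generic over $V$. By Fact \ref{M1 facts}(1) and Theorem \ref{CSW theorem} in $V[G]$, we have $x\in L[y]$ for some bounded $y\subseteq(\alpha^+)^V$ which is recognizable in $V[G]$. Since $y$ is ordinal definable there and the forcing is homogeneous, $y\in V$. Hence $y$ is recognizable in $V$.
\end{proof}

\subsection{Sets constructible from a real}

The next theorem places no bound on the size of the recognizable set. The case of subsets of $\omega_1$ is treated in \cite[Section 4.2]{CSW}.

\begin{thm}\label{from a real}
Suppose that $M_1^\#$ exists and is $(\omega_1+1)$-iterable. If $x$ is recognizable and $x\in L[z]$ for some real $z$, then $x\in M^\infty$.
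\end{thm}
\begin{proof}
Let $\nu_0$ be the least inaccessible cardinal of $M_1$ above its first $\omega$ measurable cardinals. Apply Fact \ref{M1 facts}(2) to $\nu_0$ and $z$. By Lemma \ref{many generics}, $x$ lies in the resulting iterate. So $x\in L(V_{\nu_0}^{M_1})\subseteq M_1$ by Theorem \ref{set generated}.

We show by induction that $x\in M^\theta$ for all $\theta$. This suffices, since the $\mu_\theta$ are unbounded. Limit stages are covered by Lemma \ref{limits}. So suppose that $x\in M=M^\theta$, and let $N=M^{\theta+1}$. Let $i\colon M_1\to M$ be the iteration map, $\mu=\mu_\theta$ and $\nu=i(\nu_0)$, and let $U$ be the normal measure of $M$ on $\mu$. Recall that $N$ is closed under $\mu$-sequences in $M$. We will verify the hypotheses of Lemma \ref{countable cover} for $N$.

In $M$, choose $a\subseteq\nu$ coding a relation on $\nu$ isomorphic to $(V_\nu^M,\in)$. Then $U\in L[a]$, and $x\in L[a]$ by Theorem \ref{set generated}. Let $j\colon L[a]\to L[a']$ be the ultrapower embedding by $U$ formed in $L[a]$, where $a'=j(a)$. Since $\nu$ is inaccessible in $M$, this embedding fixes $\nu$ and agrees on $V_\nu^M$ with the ultrapower embedding of $M$. Hence $a'=\bigcup_{\xi<\nu}j(a\cap\xi)\in N$, and so $L[a']\subseteq N$. Let $a''=j(a')\in N$. Both $M$ and $N$ have measurable cardinals above $\nu$. So $a^\#$ exists, and $N$ contains the sharps of $a'$ and $a''$.

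Let $I$ be the class of Silver indiscernibles for $L[a]$. This is the unique club class above $\nu$ which is indiscernible in $L[a]$ over $a$ and the ordinals below $\nu$, and which generates $L[a]$ together with these parameters.

\begin{claim*}
$j$ fixes $I$ pointwise, and $I$ is definable in $N$.
\end{claim*}
\begin{proof}
The elements of $I$ are inaccessible in $L[a]$ and larger than $\mu$, so they are fixed. Every element of $L[a']$ has the form $j(f)(\mu)$. It is therefore definable in $L[a']$ from $a'$, ordinals below $\nu$ and elements of $I$. Moreover, $U$ and hence $a'$ are definable in $L[a]$ from $a$ and an ordinal below $\nu$. So $I$ is indiscernible in $L[a']$ over $a'$ and the ordinals below $\nu$. Thus $I$ is also the class of Silver indiscernibles for $L[a']$, which is definable in $N$.
\end{proof}

Let $e\in L[x]\subseteq L[a]$ be a total evaluation of a description of $x$, with domain $S\in L$. For $b\subseteq\nu$, let $D_b$ be the set of elements of $S$ which are definable in $L[a']$ from $a'$ and elements of $b\cup I$. Let
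\[\DD=\{D_b\mid b\in N,\ b\subseteq\nu,\ |b|^N\leq\mu\}.\]
Then $\DD\in N$, since $N$ contains the sharp of $a'$.

\begin{claim*}
$e\rest D\in N$ for all $D\in\DD$.
\end{claim*}
\begin{proof}
Let $D=D_b$ with $b$ as above. If $\psi=\tau^{L[a']}(a',\vec\xi,\vec c\,)$ for a Skolem term $\tau$ and tuples $\vec\xi$ from $b$ and $\vec c$ from $I$, then
\[j(\psi)=\tau^{L[a'']}(a'',j(\vec\xi\,),\vec c\,).\]
We have $j\rest b\in N$ by the closure of $N$ in $M$. Using the sharps of $a'$ and $a''$, it follows that $j\rest D\in N$.

The values of $e$ lie in $L\subseteq L[a']$. So we can choose a function $h\in L[a]$ on $S$ such that $h(\psi)$ represents $e(\psi)$ in the ultrapower. Then
\[e(\psi)=j(h(\psi))(\mu)=j(h)(j(\psi))(\mu).\]
Since $j(h)\in L[a']\subseteq N$, this defines $e\rest D$ in $N$.
\end{proof}

Finally, each ordinal below $\nu$ is in the range of $i(f)$ for some $f\colon[\mu_0]^{<\omega}\to\nu_0$ in $M_1$. These ranges have size at most $\mu$ in $M$, so they lie in $N$ and have size at most $\mu$ there. In $V$ there are only countably many such $f$. The sets $D_b$, where $b$ is a finite union of these ranges, thus form a countable cover of $S$. By Lemma \ref{countable cover}, $x\in N$.
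\end{proof}

\subsection{Subsets of ordinals below \texorpdfstring{$\omega_2$}{omega2}}

The countable stationary tower $\QQ_{<\delta}$ consists of all $a\in V_\delta$ which are stationary in $P_{\omega_1}(\bigcup a)$. Here $b\leq a$ if $\bigcup a\subseteq\bigcup b$ and $Y\cap\bigcup a\in a$ for all $Y\in b$. A set $X$ \emph{captures} $D\subseteq\QQ_{<\delta}$ if $X\cap\bigcup d\in d$ for some $d\in D\cap X$. We use the following results of Woodin \cite[Sections 2.5 and 2.7]{La}.

\begin{fact}\label{tower}
Suppose that $\delta$ is a Woodin cardinal and $\chi$ is a sufficiently large regular cardinal.
\begin{enumerate}[label=(\arabic*),leftmargin=2pc]
\item Suppose that $D\subseteq\QQ_{<\delta}$ is dense, $\beta<\delta$, and $X\prec H_\chi$ is countable with $\delta,D,\beta\in X$. Then some countable $Y\prec H_\chi$ with $X\subseteq Y$ and $Y\cap V_\beta=X\cap V_\beta$ captures $D$.
\item If $\lambda<\delta$ is Woodin, then some $a\in\QQ_{<\delta}$ is compatible with every element of $\QQ_{<\lambda}$ and forces that the generic filter restricts to a $V$-generic filter on $\QQ_{<\lambda}$.
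\end{enumerate}
\end{fact}

\begin{lemma}\label{absorbing}
Suppose that there is a measurable Woodin cardinal and $B\subseteq\omega_1$. Then there are an inner model $N$ and a forcing $\QQ\in N$ with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=2pc]
\item For some limit $\lambda$ of measurable cardinals of $N$, the set $V_\lambda^N$ is countable.
\item $B\in N[G]$ for some $N$-generic filter $G\subseteq\QQ$ in $V$.
\item Every condition in $\QQ$ belongs to an $N$-generic filter in $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be a normal measure on a Woodin cardinal $\delta$. The Woodin cardinals below $\delta$ form a set in $U$. Call $X\prec H_\chi$ \emph{good} if $\delta,U,B\in X$ and $X$ captures every dense subset of $\QQ_{<\delta}$ in $X$. Any countable $X\prec H_\chi$ containing $\delta,U,B$ and a given $\beta<\delta$ has a countable good extension with the same intersection with $V_\beta$. To obtain it, apply Fact \ref{tower}(1) $\omega$ times with bookkeeping, each time raising $\beta$ above the ranks of the witnesses found so far.

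We build a continuous increasing chain $\langle X_\xi\mid\xi\leq\omega_1\rangle$ of good models, countable for $\xi<\omega_1$. Given $X_\xi$, choose $\lambda_\xi\in\bigcap(U\cap X_\xi)$. This is a Woodin cardinal above $\sup(X_\xi\cap\delta)$. Let
\[X'_\xi=\{f(\lambda_\xi)\mid f\in X_\xi\text{ is a function on }\delta\}\prec H_\chi.\]
By normality, $X'_\xi\cap V_{\lambda_\xi}=X_\xi\cap V_\delta$. Moreover, every subset $f(\lambda_\xi)$ of $V_{\lambda_\xi}$ in $X'_\xi$ equals $A\cap V_{\lambda_\xi}$ for some $A\subseteq V_\delta$ in $X_\xi$, namely for $A=j_U(f)(\delta)$. Let $X_{\xi+1}$ be a countable good extension of $X'_\xi$ with the same intersection with $V_{\lambda_\xi+1}$. By induction,
\begin{equation}\label{end extension}
X_\eta\cap V_{\lambda_\xi+1}=X'_\xi\cap V_{\lambda_\xi+1}\qquad\text{for all }\xi<\eta\leq\omega_1.
\end{equation}
So witnesses to capturing persist, and the unions at limit stages are good.

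Let $X=X_{\omega_1}$ and let $\rho\colon X\to H$ be the transitive collapse. By \eqref{end extension}, each $V^H_{\rho(\lambda_\xi)+1}$ is countable and $\rho(\delta)=\omega_1$. Let $\QQ_{\omega_1}=\QQ=\rho(\QQ_{<\delta})$, and for $\xi<\omega_1$ let
\[\QQ_\xi=\rho(\QQ_{<\lambda_\xi})=\rho[X_\xi\cap\QQ_{<\delta}].\]
The sequence $\langle\QQ_\xi\mid\xi\leq\omega_1\rangle$ is increasing and continuous.

Since $H$ embeds elementarily into $H_\chi$, all its iterates by $\rho(U)$ are well-founded. Cut each iterate at the image of $\rho(\delta)$, and let $N$ be the union of the resulting elementary chain. Then $N$ is an inner model with $V^N_{\omega_1+1}=V^H_{\omega_1+1}$. In particular, genericity for $\QQ$ over $N$ is the same as genericity over $H$, and (a) holds for $\lambda=\rho(\lambda_0)$.

\begin{claim*}
Property (b) holds for $G=\{\rho(a)\mid a\in X\cap\QQ_{<\delta},\ X\cap\bigcup a\in a\}$.
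\end{claim*}
\begin{proof}
If $Z\in X\cap V_\delta$, then $X\cap Z$ is countable and belongs to every club subset of $P_{\omega_1}(Z)$ in $X$. So any $c\subseteq P_{\omega_1}(Z)$ in $X$ with $X\cap Z\in c$ is stationary. Given $\rho(a),\rho(b)\in G$, apply this to the set $c$ of countable $Y\subseteq\bigcup a\cup\bigcup b$ with $Y\cap\bigcup a\in a$ and $Y\cap\bigcup b\in b$. This shows that $G$ is a filter. It is generic because $X$ is good.

For $\omega\leq\beta<\delta$, let $b_\beta=\{Y\in P_{\omega_1}(\beta)\mid\otp(Y)\in B\}$ if this set is stationary in $P_{\omega_1}(\beta)$, and let $b_\beta=\emptyset$ otherwise. If $\beta\in X$, then $\rho(\beta)=\otp(X\cap\beta)$, and so
\[\rho(\beta)\in B\iff X\cap\beta\in b_\beta\iff\rho(b_\beta)\in G.\]
Both $B\cap\omega$ and the image under $\rho$ of the function $\beta\mapsto b_\beta$ are in $N$. Hence $B\in N[G]$.
\end{proof}

\begin{claim*}
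Property (c) holds.
\end{claim*}
\begin{proof}
Let $q\in\QQ_{\xi_0}$, where $\xi_0<\omega_1$. We construct an increasing sequence of $H$-generic filters $g_\xi\subseteq\QQ_\xi$ for $\xi_0\leq\xi\leq\omega_1$. For countable $\xi$, the set $P(\QQ_\xi)^H$ is countable. So we can choose $g_{\xi_0}$ with $q\in g_{\xi_0}$.

By Fact \ref{tower}(2) in $H$, there is some $a\in\QQ_{\xi+1}$ such that $p\mapsto p\wedge a$ is a complete embedding of $\QQ_\xi$ into the Boolean completion of $\QQ_{\xi+1}$ below $a$. The quotient by $g_\xi$ has only countably many dense sets in $H[g_\xi]$. Meeting them yields $g_{\xi+1}\supseteq g_\xi$.

At a limit $\xi\leq\omega_1$, let $g_\xi$ be the union of the earlier filters. Suppose that $D\in H$ is dense in $\QQ_\xi$. There is some $A\subseteq\QQ_{<\delta}$ in $X_\xi$ with $D=\rho(A)\cap\QQ_\xi$; for $\xi<\omega_1$ this follows from \eqref{end extension} and the description of the subsets of $V_{\lambda_\xi}$ in $X'_\xi$. Let
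\[E=\{\beta<\delta\mid A\cap V_\beta\text{ is dense in }\QQ_{<\beta}\}.\]
Then $E\in U$. For $\xi<\omega_1$ this holds because $\lambda_\xi\in E\in X_\xi$, and for $\xi=\omega_1$ it holds because $E$ contains a club. Choose $\eta\in[\xi_0,\xi)$ with $A\in X_\eta$. Then $\lambda_\eta\in E$, so $D\cap\QQ_\eta$ is dense in $\QQ_\eta$ and meets $g_\eta$. Thus $g_\xi$ is generic.
\end{proof}
The two claims complete the proof.
\end{proof}

\begin{thm}\label{below omega2}
Suppose that there is a measurable Woodin cardinal. Then every recognizable set which is constructible from a subset of $\omega_1$ lies in $M^\infty$. Moreover, $\CC_{<\omega_2}$ is the set of bounded subsets of $\omega_2$ in $M^\infty$.
\end{thm}
\begin{proof}
There are Woodin cardinals below the given one, so Fact \ref{M1 facts}(1) applies. Suppose that $x\in L[B]$ is recognizable and $B\subseteq\omega_1$. Take $N$ and $\lambda$ from Lemma \ref{absorbing}. Then $x\in N$ by Lemma \ref{many generics}, and so $x\in L(V_\lambda^N)$ by Theorem \ref{set generated}. Since $V_\lambda^N$ is coded by a real, Theorem \ref{from a real} gives $x\in M^\infty$.

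Every bounded subset of $\omega_2$ is constructible from a subset of $\omega_1$. Therefore $\CC_{<\omega_2}\subseteq M^\infty$. The other inclusion is Lemma \ref{lower bound}.
\end{proof}

\subsection{A recognizable subset of \texorpdfstring{$\omega_1$}{omega1} outside \texorpdfstring{$M_1$}{M1}}

We now show that Theorem \ref{below omega2} needs a stronger hypothesis than Theorem \ref{CSW theorem}. If every real has a sharp, then the second uniform indiscernible $u_2$ is the supremum of the ordinals $(\omega_1^+)^{L[z]}$ for reals $z$, and this supremum is not attained. Here and below, $\omega_1$ means $\omega_1^V$. We will use $u_2$ as a parameter. The following property of the Martin--Solovay tree \cite{MaSo} is known from the correctness proofs for core models (see \cite[Section 7]{St2}), and we include the argument.

\begin{lemma}\label{correctness}
Suppose that every real has a sharp. Suppose that $N$ is an inner model whose reals are closed under sharps, and that the ordinals $(\omega_1^+)^{L[z]}$ for reals $z\in N$ are cofinal in $u_2$. Then $N$ is $\Sigma^1_3$-correct.
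\end{lemma}
\begin{proof}
Let $\mathcal{F}_n$ be the set of functions $[\omega_1]^n\to\omega_1$ which are constructible from a real, and let $\mathcal{F}_n^N$ be the set of those constructible from a real in $N$. By \emph{almost everywhere} we mean on $[C]^n$ for some club $C\subseteq\omega_1$.

\begin{claim*}
Every $f\in\mathcal{F}_n$ agrees almost everywhere with an element of $\mathcal{F}_n^N$.
\end{claim*}
\begin{proof}
This is clear for $n=0$. Suppose that $f\in\mathcal{F}_{n+1}\cap L[z]$. Almost everywhere, $f(\xi_0,\dots,\xi_n)$ is below the next indiscernible of $L[z]$ after $\xi_n$, and so below $(\xi_n^+)^{L[z^\#]}$. Choose a real $y\in N$ with $(\omega_1^+)^{L[z^\#]}\leq(\omega_1^+)^{L[y]}$. By indiscernibility, $(\xi^+)^{L[z^\#]}\leq(\xi^+)^{L[y]}$ for club many $\xi<\omega_1$.

In $L[y^\#]$, choose surjections $e_\xi\colon\xi\to(\xi^+)^{L[y]}$ for all infinite $\xi<\omega_1$. There is some $h\in\mathcal{F}_{n+1}$ such that $h(\vec\xi\,)<\xi_n$ and $f(\vec\xi\,)=e_{\xi_n}(h(\vec\xi\,))$ almost everywhere. By the remarkability of Silver indiscernibles, $h(\vec\xi\,)=h'(\xi_0,\dots,\xi_{n-1})$ almost everywhere for some $h'\in\mathcal{F}_n$. Now apply the inductive hypothesis to $h'$.
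\end{proof}

Suppose that $\psi$ is a $\Pi^1_2$-formula with a real parameter $r\in N$. The Shoenfield construction assigns to each real $w$ a tree $T_w$ on $\omega\times\omega_1$ which is well-founded if and only if $\psi(w)$ holds. Its nodes of length $n$ correspond to the pairs $(v,c)\in\omega^n\times[\omega_1]^n$. The node for $(v,c)$ consists of $v$ and an enumeration of $c$ which begins with $\max(c)$ and whose order pattern is computed from $v$, $w\rest n$ and $r\rest n$.

A \emph{ranking} for $w$ is a family of functions $f_v\in\mathcal{F}^N_{|v|}$, for nonempty $v\in\omega^{<\omega}$, with the following property. Whenever $v\subsetneq v'$, we have $f_{v'}(c')<f_v(c)$ for almost all $c'$, where $(v,c)$ is the predecessor of $(v',c')$ of length $|v|$ in $T_w$. If $w$ has a ranking, then the restriction of $T_w$ to some club is well-founded. This restriction is isomorphic to $T_w$, so $\psi(w)$ holds. Conversely, if $\psi(w)$ holds, then the rank function of $T_w$ is in $L[w,r]$ and takes countable values at nonempty nodes. So $w$ has a ranking by the claim.

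Each requirement on a ranking involves two functions and a finite part of $w$. It can be checked in $N$, using the indiscernibles for a real in $N$ which constructs both functions. The finite approximations to a real with a ranking therefore form a tree in $N$. If $\exists w\,\psi(w)$ holds, then this tree is ill-founded and so has a branch in $N$. This gives a witness in $N$, and the lemma follows by Shoenfield absoluteness.
\end{proof}

Steel \cite{St1} proved that the canonical inner model $M_2$ with two Woodin cardinals has a good $\Delta^1_4$ well-order of its reals. Thus in $M_2$ there is an enumeration $\vec r=\langle r_\xi\mid\xi<\omega_1\rangle$ of the reals such that the set of reals coding a proper initial segment of $\vec r$ is defined by a $\Sigma^1_4$-formula $\vartheta$.

\begin{thm}\label{in M2}
Suppose that $M_2^\#$ exists. Then $M_2$ satisfies the following statements.
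\begin{enumerate}[label=(\arabic*),leftmargin=2pc]
\item There are two Woodin cardinals, and $M_1^\#$ exists and is $(\omega_1+1)$-iterable.
\item There is a recognizable set $y\subseteq\omega_1$ such that $L[y]$ contains every real. In particular, $y\notin M_1$.
\end{enumerate}
\end{thm}
\begin{proof}
We work in $M_2$. There are measurable cardinals between the two Woodin cardinals, so (1) holds and every real has a sharp. Identify subsets of $\omega_1$ with $\omega_1$-sequences of reals by G\"odel pairing, and let $y$ be $\vec r$. Consider the following conditions on a set $y'\subseteq\omega_1$, evaluated in $L[y']$.
\begin{enumerate}[label=(\alph*),leftmargin=2pc]
\item Every real has a sharp.
\item The ordinals $((\omega_1^V)^+)^{L[z]}$ for reals $z$ are cofinal in $u_2^V$.
\item Every proper initial segment of the sequence $y'$ is coded by a real satisfying $\vartheta$.
\end{enumerate}
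These can be checked in $L_{\omega_3^V}[y']$, so they are $\Sigma_1$ in ordinal parameters. They hold for $y$, since $L[y]$ contains all reals. If they hold for $y'$, then $L[y']$ is $\Sigma^1_3$-correct by Lemma \ref{correctness}. Then $\vartheta$ is upwards absolute from $L[y']$, and (c) implies that $y'=y$. Thus $y$ is recognizable. Since $M_1^\#\in L[y]$, we have $y\notin M_1$.
\end{proof}

\subsection{Subsets of arbitrary ordinals}

We can now show that the unrestricted form of Theorem \ref{CSW theorem} is independent of large cardinals.

\begin{thm}\label{all ordinals}
Suppose that there is a proper class of Woodin cardinals.
\begin{enumerate}[label=(\arabic*),leftmargin=2pc]
\item If $\lambda$ is a limit of measurable cardinals, then $\Col(\omega,\lambda)$ forces that $\CC$ is the class of all sets of ordinals in $M^\infty$.
\item Some forcing of size $(2^{\aleph_0})^+$ forces that there is a recognizable subset of $\omega_2$ outside $M_1$, and that $\CC$ contains $M_1^\#$ and all sets of ordinals in $M_1$.
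\end{enumerate}
\end{thm}
\begin{proof}
For (1), let $G$ be generic and suppose that $x$ is recognizable in $V[G]$. By homogeneity, $x\in V$. By Theorem \ref{set generated}, $x\in L(V_\lambda^V)$. Since $|V_\lambda|=\lambda$ in $V$, the set $V_\lambda^V$ is coded by a real in $V[G]$. There is still a proper class of Woodin cardinals in $V[G]$, so $x\in M^\infty$ by Theorem \ref{from a real}. The converse inclusion is Lemma \ref{lower bound} in $V[G]$.

For (2), force $\CH$ by adding a Cohen subset of $\omega_1$, and then apply Theorem \ref{coding}. This gives a recognizable $A\subseteq\omega_2$ with $M_1^\#\in L[A]$. Hence $M_1\subseteq L[A]$ and $A\notin M_1$.
\end{proof}

Both extensions again satisfy the hypothesis of the theorem, and they have the same $M_1^\#$. So the statement $M_1^\#\in\CC$ can be made true and false in turn by set forcing, and the recognizable closure is not generically absolute even for reals.

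\section{Conclusion and questions}

Large cardinals extend the characterization of the recognizable closure by $M^\infty$ to the ordinals below $\omega_2$, and no further. For all ordinals at once, the characterization is consistent and can always be destroyed by forcing.

We have not determined the exact hypothesis needed below $\omega_2$. By Theorems \ref{below omega2} and \ref{in M2}, two Woodin cardinals are too weak and a measurable Woodin cardinal is enough.

\begin{question}
Does a proper class of Woodin cardinals imply that every recognizable subset of $\omega_1$ is in $M^\infty$?
\end{question}

The forcing in Theorem \ref{coding} adds $\aleph_2$ reals, and the uniqueness of the system depends on the absence of chains that further c.c.c.\ forcing could add. This suggests the following question.

\begin{question}
Suppose that there is a measurable Woodin cardinal. Is the existence of a recognizable subset of $\omega_2$ outside $M^\infty$ compatible with $\CH$, or with Martin's Maximum?
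\end{question}

\end{document}
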